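\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\kbar{{\overline{k}}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Nef{Nef}
\DeclareMathOperator\vol{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{ttt}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A closed formula for the factor alpha in Peyre's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Peyre's constant, del Pezzo surface, nef cone, parabolic subgroup}

\begin{abstract}
  We express Peyre's constant $\alpha(S)$, for a del Pezzo surface $S$ of
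  degree at most six with arbitrary Galois action, as a sum over subdiagrams
  of a Dynkin diagram. This gives a short proof, without a computer, of the
  determination of $\alpha(S)$ by Derenthal, Elsenhans and Jahnel.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth del Pezzo surface $S$ of degree $d\le7$ and Picard rank
$\varrho$ over a number field $k$, with $S(k)\ne\emptyset$. According to
Manin's conjecture \cite{FMT}, the number of rational points off the lines that
have anticanonical height at most $B$ should be asymptotic to
$cB(\log B)^{\varrho-1}$. The expected value of $c$ \cite{Pe,BT} is the product
of a Tamagawa number, the order of a Galois cohomology group, and the following
volume, which makes sense over every field.

\begin{definition}\label{def:alpha}
  Identify $\Pic(S)_\bR$ with its dual by means of the intersection form, and
  let $\Nef(S)$ be the dual of the effective cone. Put
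  \[
    \alpha(S)=\varrho\cdot\vol\{x\in\Nef(S)\mid -K_S\cdot x\le1\},
  \]
  for the Lebesgue measure that gives the dual lattice $\Pic(S)^\vee$
  covolume~$1$.
\end{definition}

Derenthal \cite[Theorem~4]{De} found $\alpha(S)$ for split surfaces by
induction on the degree. Derenthal, Joyce and Teitler \cite{DJT} treated the
non-split surfaces of degree $\ge5$ and used Weyl chambers to reduce singular
surfaces to the smooth case. The list was completed by Derenthal, Elsenhans and
Jahnel \cite{DEJ}. They enumerate the conjugacy classes of subgroups of the
Weyl group by machine ($62092$ classes for $d=1$), reduce them by a comparison
theorem to $14$, $17$, $32$ and $41$ cases for $d=4,3,2,1$, and obtain the
volume of each remaining polytope from \texttt{polymake}.

In this note, the enumeration and the $104$ volume computations are replaced by
one observation. The geometric nef cone is a disjoint union of unimodular
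simplicial cones, and the stabilizer in the Weyl group is constant on each of
them. Hence its Galois-invariant part is a union of some of these same cones,
and it is enough to count them. For $d\le6$, the outcome is
\[
  \alpha(S)=\frac{f_J\,n_J}{d\,(\varrho-1)!}
  \sum_{I\sim J}\ \prod_{i\in\Delta\setminus I}\frac1{m_i}\,;
\]
see Theorem~\ref{thm:formula}. Here $\Delta$ is the Dynkin diagram, $J$ is a
subdiagram determined up to conjugacy by the Galois action, $f_J$ is its Cartan
determinant, and $n_J$ is the index of its Weyl group in the normalizer. The
weights $m_0,m_1,\ldots$ are $3,2,4,6,5,4,3,2$.

Section~\ref{sec:dp} contains the decomposition and the comparison theorem, and
Section~\ref{sec:formula} the formula. In Section~\ref{sec:results}, we deduce
all the values in \cite{DEJ}, together with the geometric description of the
cases in degrees $4$ and $3$. The only tabulated input is the classical list of
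parabolic subgroups with the indices $n_J$ \cite{Ho}. It is needed to evaluate
the formula, but not to prove it.

\begin{remark}
  Two of the ingredients are known. The simplicial fundamental domain of
  Lemma~\ref{lem:cells} is standard in the study of plane linear systems; see
  Harbourne \cite{Ha} and Guardo--Harbourne \cite{GH}. A related decomposition
  is used for split surfaces in \cite[Section~1]{BFG}. Counting the chambers of
  a fixed space by means of $n_J$ goes back to Orlik and Solomon
  \cite[(4.2)]{OS}. What we add is that, taken together, these compute
  $\alpha(S)$ for every Galois action.
\end{remark}

\section{Del Pezzo surfaces}\label{sec:dp}

From now on, $k$ is any field, $\kbar$ is a separable closure, and $S$ is a
smooth del Pezzo surface of degree $d\le7$ over $k$ with $S(k)\ne\emptyset$.
For the facts in the next paragraph, see \cite[Chapter~IV]{Ma} or
\cite[Chapter~8]{Do}, and \cite{Co} if $k$ is imperfect.

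The surface $S_\kbar$ is a blow-up of $\bP^2$ in $r=9-d$ points. The lattice
$L=\Pic(S_\kbar)$ has the orthogonal basis $h,e_1,\dots,e_r$ with $h^2=1$ and
$e_i^2=-1$, and $-K=3h-\sum e_i$. Let $W$ be the finite group of isometries of
$L$ fixing $K$. It acts transitively on the bases that arise in this way. It
also permutes the classes of the lines, i.e., of the $(-1)$-curves. As these
generate the effective cone, $W$ preserves the nef cone $\Lambda$ of $S_\kbar$
in $V=L_\bR$. The Galois group acts through a subgroup $W(S)\subseteq W$.

Let $X=V^{W(S)}$ be the fixed space. Then
\begin{equation}\label{eq:section}
  \Pic(S)=L\cap X,\qquad \Nef(S)=\Lambda\cap X.
\end{equation}
The first equality is the usual consequence of $S(k)\neq\emptyset$. The second
holds because a class in $X$ has the same intersection number with all
conjugates of a curve. So it is non-negative on the curve if and only if it is
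non-negative on the sum of the conjugates. This already gives the comparison
theorem, by the dual form of the original argument.

\begin{theorem}[{\cite[Theorem~2.2]{DEJ}}]\label{thm:compare}
  Let $S_1$ and $S_2$ be surfaces as above, of equal degree and equal Picard
  rank. If $W(S_1)\subseteq gW(S_2)g^{-1}$ with $g\in W$, then
  $\alpha(S_1)=\alpha(S_2)$.
\end{theorem}

\begin{proof}
  The fixed spaces satisfy $X_1\supseteq gX_2$ and have the same dimension, so
  $X_1=gX_2$. Since the isometry $g$ preserves $L$, $K$ and $\Lambda$, the
  claim follows from~\eqref{eq:section}.
\end{proof}

For the rest of the paper, let $d\le6$. The classes
\[
  a_0=h-e_1-e_2-e_3,\qquad a_i=e_i-e_{i+1}\quad(1\le i<r),\qquad a_r=e_r
\]
form a basis of $L$. The dual basis, defined by
$\omega_i\cdot a_j=\delta_{ij}$, is
\[
  \omega_0=h,\quad \omega_1=h-e_1,\quad \omega_2=2h-e_1-e_2,\quad
  \omega_i=3h-e_1-\dots-e_i\quad(3\le i\le r).
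\]
Its members have the degrees $m_i=-K\cdot\omega_i$ given by
\[
  m_0=3,\qquad m_1=2,\qquad m_2=4,\qquad m_i=9-i\quad(i\ge3).
\]
In particular, $\omega_r=-K$ and $m_r=d$.

Put $\Delta=\{0,\dots,r-1\}$. The $a_i$ with $i\in\Delta$ are the simple roots
of a root system in the negative definite space $K^\perp$, and $W$ is its Weyl
group. The Dynkin diagram is the part spanned by $\Delta$ of the graph
\[
  \setlength{\arraycolsep}{2pt}
  \begin{array}{ccccccccccccc}
    1&\text{---}&2&\text{---}&3&\text{---}&4&\text{---}&5&\text{---}&6&
    \text{---}&7\\
    &&&&|\\
    &&&&0
  \end{array}
\]
It is $D_5$, $E_6$, $E_7$, $E_8$ for $d=4,3,2,1$. For $I\subseteq\Delta$, let
$W_I$ be generated by the reflections in the $a_i$ with $i\in I$. The fixed
space $X_I$ of $W_I$ has the basis $\{\omega_i\mid 0\le i\le r,\ i\notin I\}$,
which is also a $\bZ$-basis of $L\cap X_I$. The space $X_I$ is spanned by the
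cone
\[
  C_I=\Bigl\{\,t_r\omega_r+\sum_{i\in\Delta\setminus I}t_i\omega_i\Bigm|
  t_r\ge0,\ t_i>0\text{ for }i\in\Delta\setminus I\Bigr\}.
\]
We call the cones $wC_I$, for $I\subseteq\Delta$ and $w\in W/W_I$, the
\emph{cells}.

\begin{lemma}\label{lem:cells}
  The cone $\Lambda$ is the disjoint union of the cells. Every point of $wC_I$
  has the stabilizer $wW_Iw^{-1}$.
\end{lemma}

\begin{proof}
  Let $D=\{x\in V\mid x\cdot a_i\ge0\text{ for all }i\in\Delta\}$. As for any
  finite reflection group, each $W$-orbit meets $D$ exactly once, and the
  stabilizer of $x\in D$ is $W_I$ for $I=\{i\in\Delta\mid x\cdot a_i=0\}$
  \cite[Theorem~1.12]{Hu}. Thus it suffices to show that
  $\Lambda\cap D=\sum_{i=0}^r\bR_{\ge0}\,\omega_i$.

  A class $x\in\Lambda\cap D$ is also non-negative on the line $a_r$, so
  $x=\sum(x\cdot a_i)\,\omega_i$ has non-negative coefficients. Conversely, the
  $\omega_i$ lie in $D$ and are nef. Indeed, $h$ and $h-e_j$ are base point
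  free, $\omega_2=(h-e_1)+(h-e_2)$, and $\omega_i$ for $i\ge3$ is the pull-back
  of the anticanonical class of the del Pezzo surface obtained by contracting
  $e_{i+1},\dots,e_r$.
\end{proof}

\begin{lemma}\label{lem:key}
  The cone $\Nef(S)$ is a union of cells. Those of dimension $\varrho$ are
  exactly the $wC_I$ with $wX_I=X$, and their union is dense in $\Nef(S)$.
\end{lemma}

\begin{proof}
  If $X$ meets $wC_I$, then $W(S)\subseteq wW_Iw^{-1}$ by
  Lemma~\ref{lem:cells}, and therefore $X\supseteq wX_I\supseteq wC_I$. Hence
  $\Lambda\cap X$ is the union of the cells with $wX_I\subseteq X$. This convex
  set has interior points in $X$, such as the ample class $-K$. So removing the
  finitely many cells of smaller dimension leaves a dense subset.
\end{proof}

\begin{definition}
  For $I,J\subseteq\Delta$, write $I\sim J$ if $wX_I=X_J$ for some $w\in W$. By
  Lemma~\ref{lem:key}, $X$ is a translate of some $X_J$. The equivalence class
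  of $J$ is the \emph{type} of $S$.
\end{definition}

For any $J$ in this class, we may choose the basis $h,e_1,\dots,e_r$ such that
$X=X_J$. By Lemma~\ref{lem:cells}, $W_J$ is the pointwise stabilizer of $X_J$.
Thus $W(S)\subseteq W_J$, the setwise stabilizer of $X_J$ is the normalizer
$N_W(W_J)$, and $I\sim J$ means that the parabolic subgroups $W_I$ and $W_J$
are conjugate. Note that $\varrho=r+1-\#J$.

\section{The formula}\label{sec:formula}

Put $n_J=[N_W(W_J):W_J]$ and $f_J=|\det(a_i\cdot a_j)_{i,j\in J}|$. The Cartan
determinant $f_J$ is a product over the components of $J$, to which $A_n$,
$D_n$ and $E_n$ contribute $n+1$, $4$ and $9-n$, respectively.

\begin{theorem}\label{thm:formula}
  Let $S$ be a smooth del Pezzo surface of degree $d\le6$ over a field $k$,
  with $S(k)\ne\emptyset$. If $S$ has type $J$ and Picard rank $\varrho$, then
  \[
    \alpha(S)=\frac{f_J\,n_J}{d\,(\varrho-1)!}
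    \sum_{I\sim J}\ \prod_{i\in\Delta\setminus I}\frac1{m_i}\,.
  \]
\end{theorem}

\begin{proof}
  Assume $X=X_J$. By Lemma~\ref{lem:key}, we have to add up the contributions
  of the cells $wC_I$ with $wX_I=X_J$. For a fixed $I\sim J$, these $w$ form a
  coset of $N_W(W_J)$. Each cell arises from $\#W_I=\#W_J$ of them, so $I$
  accounts for $n_J$ cells.

  The generators $w\omega_i$ of such a cell form a basis of $\Pic(S)$. Up to
  its boundary, the part of the cell where $-K\cdot x\le1$ is the simplex with
  vertices $0$ and $w\omega_i/m_i$, for $i\notin I$, $0\le i\le r$. If
  $\Pic(S)$ is given covolume $1$, this simplex has volume
  \[
    \frac1{\varrho!\,d}\prod_{i\in\Delta\setminus I}\frac1{m_i}\,.
  \]
  To pass to the measure of Definition~\ref{def:alpha}, multiply by
  \[
    [\Pic(S)^\vee:\Pic(S)]=|\det(\omega_i\cdot\omega_j)_{i,j\notin J}|=f_J.
  \]
  The last equality is Jacobi's identity for complementary minors, as the Gram
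  matrices of $\omega_0,\dots,\omega_r$ and of $a_0,\dots,a_r$ are inverse to
  each other and have determinant $\pm1$. Summing and multiplying by $\varrho$
  gives the formula.
\end{proof}

\begin{example}
  Take a cubic surface of type $A_4$. Then $\varrho=3$, $f_J=5$ and $n_J=2$.
  The four subdiagrams $A_4$ of $E_6$ have the complements $\{0,1\}$,
  $\{0,5\}$, $\{1,2\}$ and $\{4,5\}$. Hence
  \[
    \alpha(S)=\frac{5\cdot2}{3\cdot2!}
    \Bigl(\frac1{3\cdot2}+\frac1{3\cdot4}+\frac1{2\cdot4}+\frac1{5\cdot4}\Bigr)
    =\frac{17}{24}.
  \]
  For the split surface of degree $1$, whose polytope has $19441$ vertices
  \cite{DEJ}, the sum has one term, and
  $\alpha(S)=\#W(E_8)/(8!\cdot17280)=1$.
\end{example}

\section{Results}\label{sec:results}

\begin{ttt}\label{data}
  We use the following classical data on the Weyl groups of $D_5$, $E_6$, $E_7$
  and~$E_8$. See \cite{Ho} and \cite[Section~2.3, Appendix~A]{GP}, or
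  \cite{DPR} for a recent account.

  \smallskip\noindent
  a) Two subsets of $\Delta$ are equivalent if and only if their diagrams are
  isomorphic, with five exceptions. The diagrams $A_1^2$, $A_3$ in $D_5$ and
  $A_1^3$, $A_1A_3$, $A_5$ in $E_7$ give two classes each. One of the two,
  which we mark with a star, consists of the subsets with that diagram that
  contain $\{0,4\}$ (in $D_5$) or $\{0,4,6\}$ (in $E_7$).

  \smallskip\noindent
  b) The indices $n_J$ are as listed in Tables~\ref{tab:43} and~\ref{tab:21}.
\end{ttt}

\begin{theorem}[All values in degree at most four]\label{thm:values}
  For $d\le4$, the value of $\alpha(S)$ is the one attached to the type of $S$
  in Table~\ref{tab:43} or Table~\ref{tab:21}.
\end{theorem}

\begin{proof}
  After clearing denominators, Theorem~\ref{thm:formula} reads
  \begin{equation}\label{eq:integer}
    \alpha(S)=\frac{f_J\,n_J\,\sigma_J}{M\,(r-\#J)!},\qquad
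    \sigma_J=\sum_{I\sim J}\ \prod_{i\in I}m_i,
  \end{equation}
  where $M=m_0\cdots m_r$ is $2880$, $8640$, $17280$, $17280$ for $d=4,3,2,1$.

  Each $\sigma_J$ can be read off the diagram. To get them all at once, regard
  the diagram of $I$ as a monomial $[I]$ in its components, and put
  $P_r=\sum_{I\subseteq\{0,\dots,r-1\}}[I]\prod_{i\in I}m_i$. For $r\ge4$, the
  eight subsets containing $\{3,\dots,r-1\}$ contribute
  $m_3\cdots m_{r-1}Q_r$, where
  \[
    Q_r=(1+2A_1)A_{r-3}+(7+6A_1)A_{r-2}+8A_{r-1}+12D_{r-1}+24E_r
  \]
  and $D_3=A_3$, $E_4=A_4$, $E_5=D_5$. Sorting the other subsets by the largest
  vertex that they omit, we find
  \begin{align*}
    P_3&=(1+3A_1)(1+6A_1+8A_2),\\
    P_4&=P_3+6Q_4=1+15A_1+30A_1^2+50A_2+60A_1A_2+120A_3+144A_4,\\
    P_5&=P_4+5A_1P_3+30Q_5,\\
    P_6&=P_5+4A_1P_4+20A_2P_3+120Q_6,\\
    P_7&=P_6+3A_1P_5+12A_2P_4+60A_3P_3+360Q_7,\\
    P_8&=P_7+2A_1P_6+6A_2P_5+24A_3P_4+120A_4P_3+720Q_8.
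  \end{align*}
  The four columns headed $\sigma_J$ list the coefficients of $P_5,\dots,P_8$,
  with the starred classes split off. In $D_5$, these classes are given by
  $\{0,4\}$ and by $\{0,3,4\}$, with $\sigma_J=15$ and $90$. In $E_7$, they are
  given by $\{0,4,6\}$, by the two sets $\{0,3,4,6\}$ and $\{0,4,5,6\}$, and by
  $\{0,3,4,5,6\}$, with $\sigma_J=45$, $270+180$ and $1080$. Now
  apply~\eqref{eq:integer}.
\end{proof}

\begin{table}[ht]
\small
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{|l|r||r|r|c|l||r|r|c|l|}
\hline
 & & \multicolumn{4}{c||}{d=4} & \multicolumn{4}{c|}{d=3}\\
J & f_J & n_J & \sigma_J & \alpha & \text{case}
        & n_J & \sigma_J & \alpha & \text{case}\\
\hline\hline
\emptyset &1 &1920&1&1/180&\text{VI} &51840&1&1/120&\text{VII}\\
\hline
A_1 &2 &48&20&1/36&\text{V} &720&24&1/30&\text{VI}\\
\hline
A_1^2 &4 &8&60&1/9&\text{IV.ii} &48&135&1/8&\text{V.i}\\
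(A_1^2)^* &4 &48&15&1/6&\text{IV.i} &&&&\\
A_2 &3 &8&80&1/9&\text{IV.ii} &72&100&5/48&\text{V.ii}\\
\hline
A_1^3 &8 &4&90&1/2&\text{III.i} &12&210&7/18&\text{IV.ii}\\
A_1A_2 &6 &2&160&1/3&\text{III.ii} &6&540&3/8&\text{IV.iii}\\
A_3 &4 &2&240&1/3&\text{III.ii} &8&450&5/18&\text{IV.i}\\
A_3^* &4 &8&90&1/2&\text{III.i} &&&&\\
\hline
A_1^2A_2 &12 &2&120&1&\text{II.i} &2&720&1&\text{III.iii}\\
A_2^2 &9 &&&& &12&160&1&\text{III.ii}\\
A_1A_3 &8 &2&180&1&\text{II.i} &2&900&5/6&\text{III.iv}\\
A_4 &5 &1&384&2/3&\text{II.ii} &2&1224&17/24&\text{III.v}\\
D_4 &4 &2&360&1&\text{II.i} &6&360&1/2&\text{III.i}\\
\hline
A_1A_2^2 &18 &&&& &2&480&2&\text{II.iii}\\
A_1A_4 &10 &&&& &1&1296&3/2&\text{II.iv}\\
A_5 &6 &&&& &2&960&4/3&\text{II.ii}\\
D_5 &4 &1&720&1&\text{I} &1&2160&1&\text{II.i}\\
\hline
E_6 &3 &&&& &1&2880&1&\text{I}\\
\hline
\end{array}
\]
\caption{The $14$ types in degree $4$ and the $17$ types in degree $3$}
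\label{tab:43}
\end{table}

\begin{table}[p]
\small
\[
\renewcommand{\arraystretch}{1.05}
\begin{array}{|l|r||r|r|c||r|r|c|}
\hline
 & & \multicolumn{3}{c||}{d=2} & \multicolumn{3}{c|}{d=1}\\
J & f_J & n_J & \sigma_J & \alpha & n_J & \sigma_J & \alpha\\
\hline\hline
\emptyset &1 &2903040&1&1/30 &696729600&1&1\\
\hline
A_1 &2 &23040&27&1/10 &2903040&29&29/15\\
\hline
A_1^2 &4 &768&195&13/45 &46080&243&18/5\\
A_2 &3 &1440&112&7/30 &103680&118&59/20\\
\hline
A_1^3 &8 &96&390&13/18 &2304&705&94/15\\
(A_1^3)^* &8 &1152&45&1 &&&\\
A_1A_2 &6 &48&960&2/3 &1440&1280&16/3\\
A_3 &4 &96&510&17/36 &3840&534&178/45\\
\hline
A_1^4 &16 &48&270&2 &384&690&92/9\\
A_1^2A_2 &12 &8&1560&13/9 &96&3090&103/12\\
A_2^2 &9 &24&760&19/12 &288&1240&31/4\\
A_1A_3 &8 &8&1980&11/9 &96&3690&41/6\\
(A_1A_3)^* &8 &48&450&5/3 &&&\\
A_4 &5 &12&1584&11/12 &240&1704&355/72\\
D_4 &4 &48&360&2/3 &1152&360&4\\
\hline
A_1^3A_2 &24 &12&360&3 &24&2340&13\\
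A_1A_2^2 &18 &4&1200&5/2 &24&2480&31/3\\
A_1^2A_3 &16 &4&1620&3 &16&4140&92/9\\
A_2A_3 &12 &4&1920&8/3 &16&5100&85/9\\
A_1A_4 &10 &2&3168&11/6 &12&6696&31/4\\
A_1D_4 &8 &8&1080&2 &48&1800&20/3\\
A_5 &6 &4&2400&5/3 &24&4200&35/6\\
A_5^* &6 &12&1080&9/4 &&&\\
D_5 &4 &4&2160&1 &48&2160&4\\
\hline
A_1^2A_2^2 &36 &&& &8&1680&14\\
A_1A_2A_3 &24 &2&1440&4 &4&3960&11\\
A_1^2A_4 &20 &&& &4&4752&11\\
A_3^2 &16 &&& &8&2880&32/3\\
A_2A_4 &15 &2&1728&3 &4&4992&26/3\\
A_1A_5 &12 &2&2160&3 &4&5520&23/3\\
A_2D_4 &12 &&& &12&2160&9\\
A_1D_5 &8 &2&2160&2 &4&6480&6\\
A_6 &7 &2&2880&7/3 &4&7920&77/12\\
D_6 &4 &2&4320&2 &8&4320&4\\
E_6 &3 &2&2880&1 &12&2880&3\\
\hline
A_1A_2A_4 &30 &&& &2&2880&10\\
A_3A_4 &20 &&& &2&3456&8\\
A_1A_6 &14 &&& &2&4320&7\\
A_2D_5 &12 &&& &2&4320&6\\
A_1E_6 &6 &&& &2&5760&4\\
A_7 &8 &&& &2&5760&16/3\\
D_7 &4 &&& &2&8640&4\\
E_7 &2 &1&8640&1 &2&8640&2\\
\hline
E_8 &1 &&& &1&17280&1\\
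\hline
\end{array}
\]
\caption{The $32$ types in degree $2$ and the $41$ types in degree $1$}
\label{tab:21}
\end{table}

It remains to translate the types into geometry for $d=4$ and $d=3$. Say that
$S$ has \emph{shape} $(\lambda_1,\dots,\lambda_s)$ if it is the blow-up of
$\bP^2_k$ in Galois orbits of sizes $\lambda_1,\dots,\lambda_s$.

\begin{lemma}\label{lem:dictionary}
  {\rm a)} The surface $S$ has shape $(\lambda_1,\dots,\lambda_s)$, where
  $\sum\lambda_j=r$, if and only if its type contains a subset of
  $\{1,\dots,r-1\}$ with diagram $A_{\lambda_1-1}\cdots A_{\lambda_s-1}$. Here
  $A_0$ is empty.

  \noindent
  {\rm b)} For $i\in\Delta$, the group $\Pic(S)$ contains a $W$-translate of
  $\omega_i$ if and only if the type of $S$ contains a subset $I$ with
  $i\notin I$.
\end{lemma}

\begin{proof}
  a) Given such a blow-up, number the points orbit by orbit. Then $X=X_J$,
  where $J$ consists of the $i$ for which $e_i$ and $e_{i+1}$ are conjugate.
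  Conversely, if $X=X_J$ and $0\notin J$, then $W(S)\subseteq W_J$ permutes the
  $e_i$. It has the same orbits as $W_J$, since it has the same invariants.
  Contracting the $e_i$ gives a form of $\bP^2$ with a rational point, which is
  $\bP^2_k$.

  b) If $i\notin I$, then $\omega_i\in X_I$. Conversely, by
  Lemma~\ref{lem:key}, a translate $x\in X$ of $\omega_i$ lies in the closure
  of a cell $wC_I$ with $wX_I=X$. The points $w^{-1}x$ and $\omega_i$ of the
  chamber $D$ are in one orbit, hence equal. So $\omega_i\in X_I$, that is,
  $i\notin I$.
\end{proof}

\begin{theorem}[Quartic surfaces; {\cite[Theorem~4.1]{DEJ}}]
  For $d=4$, the surface $S$ falls under exactly one of the following cases.
  \begin{itemize}
  \item[I.] $\varrho=1$ and $\alpha(S)=1$.
  \item[II.] $\varrho=2$, and {\rm(i)} no line is rational, $\alpha(S)=1$; or
    {\rm(ii)} $S$ has shape $(5)$, $\alpha(S)=\frac23$.
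  \item[III.] $\varrho=3$, and {\rm(i)} no line is rational,
    $\alpha(S)=\frac12$; or {\rm(ii)} $S$ has shape $(1,4)$ or $(2,3)$,
    $\alpha(S)=\frac13$.
  \item[IV.] $\varrho=4$, and {\rm(i)} no line is rational,
    $\alpha(S)=\frac16$; or {\rm(ii)} $S$ has shape $(1,1,3)$ or $(1,2,2)$,
    $\alpha(S)=\frac19$.
  \item[V.] $\varrho=5$ and $\alpha(S)=\frac1{36}$.
  \item[VI.] $\varrho=6$ and $\alpha(S)=\frac1{180}$.
  \end{itemize}
\end{theorem}

\begin{proof}
  The group $W$ is transitive on the lines, and $\omega_4=-K+e_5$. By
  Lemma~\ref{lem:dictionary}, $S$ has a rational line if and only if its type
  is represented in $\{0,1,2,3\}$, and it is a blow-up of $\bP^2_k$ if and only
  if its type is represented in $\{1,2,3,4\}$. Both sets are paths, and they
  give the same seven unstarred types, one for each partition of $5$. Now use
  Table~\ref{tab:43}.
\end{proof}

\begin{theorem}[Cubic surfaces; {\cite[Theorem~4.2]{DEJ}}]\label{thm:cubic}
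  For $d=3$, the surface $S$ satisfies the conditions in exactly one row of the
  following list, and $\alpha(S)$ is as stated there. In {\rm II.iii} and
  {\rm III.iii}, $l/k$ is the quadratic extension that splits the double-six.
  \begin{center}\normalfont
  \begin{tabular}{lclc}
    case & $\varrho$ & condition & $\alpha(S)$\\\hline
    I & $1$ & & $1$\\
    II.i & $2$ & a rational line & $1$\\
    II.ii & $2$ & shape $(6)$ & $4/3$\\
    II.iii & $2$ & an invariant double-six, $S_l$ of shape $(3,3)$ & $2$\\
    II.iv & $2$ & an orbit of two skew lines & $3/2$\\
    III.i & $3$ & three coplanar rational lines & $1/2$\\
    III.ii & $3$ & shape $(3,3)$ & $1$\\
    III.iii & $3$ & an invariant double-six, $S_l$ of shape $(1,2,3)$ or
      $(1,1,1,3)$ & $1$\\
    III.iv & $3$ & shape $(2,4)$ & $5/6$\\
    III.v & $3$ & shape $(1,5)$ & $17/24$\\
    IV.i & $4$ & shape $(1,1,4)$ & $5/18$\\
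    IV.ii & $4$ & shape $(2,2,2)$ & $7/18$\\
    IV.iii & $4$ & shape $(1,2,3)$ & $3/8$\\
    V.i & $5$ & shape $(1,1,2,2)$ & $1/8$\\
    V.ii & $5$ & shape $(1,1,1,3)$ & $5/48$\\
    VI & $6$ & & $1/30$\\
    VII & $7$ & & $1/120$
  \end{tabular}
  \end{center}
\end{theorem}

\begin{proof}
  We show that each row characterizes the type assigned to it in
  Table~\ref{tab:43}. In ranks $1$, $6$ and $7$ there is only one type, and
  Lemma~\ref{lem:dictionary}.a) settles the rows given by a shape of $S$. For
  the five other rows, recall that $W$ is transitive on lines, on pairs of skew
  lines and on coplanar triples. Moreover, the sets of six skew lines
  correspond $W$-equivariantly to the roots, and the double-sixes to the pairs
  $\pm a$ of roots \cite[Section~9.1]{Do}.

  \emph{Cases {\rm II.i, II.iv} and {\rm III.i}.} Let $\varrho=2$, and apply
  Lemma~\ref{lem:dictionary}.b) to $\omega_5=-K+e_6$ and
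  $\omega_4=-K+e_5+e_6$. A rational line exists exactly for the type $D_5$ of
  $\Delta\setminus\{5\}$. An invariant pair of skew lines exists exactly for
  the type $A_1A_4$ of $\Delta\setminus\{4\}$, and it is an orbit since no line
  is then rational. The coplanar lines $e_6$, $h-e_1-e_6$ and
  $2h-e_2-\dots-e_6$ span $X_{\{0,2,3,4\}}$, so III.i is equivalent to
  type~$D_4$.

  \emph{Cases {\rm II.iii} and {\rm III.iii}.} Let $X=X_J$, and let $R$ be the
  system of the roots orthogonal to $X$, which has the diagram $J$. The group
  $W(S)\subseteq W_J$ fixes no non-zero vector in the span of $R$. So it acts on
  every component $A_n$ through a transitive group of permutations of $n+1$
  letters.

  Suppose that the type is $A_1A_2^2$ or $A_1^2A_2$, and let $\pm a$ be a
  component $A_1$. This is an invariant double-six. The stabilizer $W(S_l)$ of
  $a$ has index two, so it still induces a $3$-cycle on each component $A_2$.
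  Hence $S_l$ has type $A_2^2$ in the first case, and $A_1A_2$ or $A_2$ in the
  second. These are the required shapes.

  Conversely, assume II.iii or III.iii, with double-six $\pm a$. Some element
  of $W(S)$ sends $a$ to $-a$, so $a\in R$. The roots orthogonal to $\Pic(S_l)$
  form a $W(S)$-stable subsystem $R'\subseteq R$ orthogonal to $a$. By
  transitivity, a component $A_n$ of $R$ contains no stable $A_m$ with $0<m<n$.
  Applied to $\pm a$, this excludes the types $A_5$, $A_4$ and $A_2^2$. In case
  II.iii, $R'=A_2^2$ embeds neither in $D_5$ nor in $A_1A_4$, which leaves
  $A_1A_2^2$. In case III.iii, the unique component $A_2$ of $R'$ is stable,
  which excludes $A_1A_3$. As no root of $D_4$ is orthogonal to a subsystem
  $A_2$, only $A_1^2A_2$ is left.
\end{proof}

\begin{remarks}
  a) All $104$ values agree with \cite[Tables~2--4]{DEJ}. The $\varrho$-maximal
  subgroups of that paper are the pointwise stabilizers of fixed spaces, that
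  is, the parabolic subgroups of $W$. For $d\le2$, the values are listed there
  by Picard rank, and Table~\ref{tab:21} specifies the subgroup to which each
  one belongs. The numbers of subgroups and of orbit structures recorded in
  \cite{DEJ} play no role in our argument, and we do not recompute them.

  \smallskip\noindent
  b) Our wording differs from the arXiv version of \cite{DEJ} in two places.
  First, Definition~1.1 there normalizes the measure by $\Pic(S)$, whereas the
  algorithm and the results use $\Pic(S)^\vee$, as Peyre does. Second, case
  III.iii of Theorem~\ref{thm:cubic} is stated there with the shape $(1,2,3)$
  alone. The pair of points must be allowed to split over $l$: if $W(S)$ is
  generated by a Coxeter element of $A_1^2A_2$, then $S_l$ has type $A_2$. The
  value of $\alpha(S)$ is unaffected.
\end{remarks}

\end{document}
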